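\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=(\roman*),itemsep=1pt}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RP}{\R\mathrm{P}^1}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ZZ}{\mathcal{Z}}

\title{Optimal tree approximation\\ of the saddle connection graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the saddle connection graph of every half-translation surface maps onto the regular tree of countably infinite valence by a $(1,3)$--quasi-isometry. This replaces the constants $(30,29)$ of Disarlo, Pan, Randecker, and Tang by optimal ones: for a generic flat torus with at least twelve marked points, no map to the vertices of a tree has additive error less than $3$. The main tool is an exact comparison of the distances from a saddle connection to the three sides of a flat triangle.
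\end{abstract}

\section{Introduction}

A half-translation surface $(S,q)$ singles out a subgraph of the arc graph, spanned by the arcs that can be drawn as straight segments. This is the \emph{saddle connection graph} $\A(S,q)$. Its isomorphism type determines the surface up to affine equivalence \cite{DRT,Pan}. Its coarse geometry, in contrast, does not depend on the surface: Disarlo, Pan, Randecker, and Tang \cite[Theorem 1.1]{DPRT} constructed a surjective $(30,29)$--quasi-isometry from $\A(S,q)$ to the regular tree $T_\infty$ of countably infinite valence. In this paper, we find the best constants in their theorem. Their map sends vertices to vertices, and we likewise identify every graph with its vertex set, equipped with the path metric.

\begin{theorem}[Additive error three]\label{thm:main}
Let $(S,q)$ be a half-translation surface. There is a surjection $F\colon \A(S,q)\to T_\infty$ such that
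\[ d(\alpha,\beta)-3\;\le\; d(F(\alpha),F(\beta))\;\le\; d(\alpha,\beta)+2 \]
for all saddle connections $\alpha,\beta$. In particular, $F$ is a $(1,3)$--quasi-isometry.
\end{theorem}

The multiplicative constant is as small as it can be. The additive constant cannot be lowered either, even if we give up surjectivity and allow any tree as the target.

\begin{theorem}[Three is optimal]\label{thm:sharp}
Let $n\ge12$. For an open, dense, full measure set of configurations of $n$ marked points on a flat torus, the saddle connection graph has no $(1,C)$--quasi-isometric embedding with $C<3$ into the vertex set of any simplicial tree.
\end{theorem}

It is a general fact that a space quasi-isometric to a tree is $(1,C)$--quasi-isometric to \emph{some} tree, for \emph{some} $C$. See Kerr \cite{Kerr} and Berger--Seymour \cite{BS}, and also the earlier layering construction of Brandst\"adt--Chepoi--Dragan \cite{BCD}. Together with \cite{DPRT}, these results already give a uniform additive bound for saddle connection graphs. They do not prescribe the tree or determine the best bound, and this is what Theorems~\ref{thm:main} and~\ref{thm:sharp} add.

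For one more unit of error, the map can be made bijective.

\begin{corollary}[Bijective version]\label{cor:bijection}
There is a bijective $(1,4)$--quasi-isometry $\A(S,q)\to T_\infty$. In particular, $\A(S,q)$ is $5$--bi-Lipschitz equivalent to $T_\infty$.
\end{corollary}

As in \cite{DPRT}, our tree is made of the intervals of $\RP$ that remain when the slopes occurring in a ball are removed. There, the balls are taken in an auxiliary graph of slopes, and distances are estimated by a bottleneck argument. We take balls in $\A(S,q)$ itself, and use the following inequality, which has no error term.

\begin{theorem}[Wide sides are far]\label{thm:wide}
Let $\rho$ be a saddle connection, and let $e,e_1,e_2$ be the sides of a triangle on $(S,q)$. Suppose that $e$ is a widest side when width is measured transversely to $\rho$. Then $d(\rho,e_1)\le d(\rho,e)$ and $d(\rho,e_2)\le d(\rho,e)$.
\end{theorem}

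It implies that all saddle connections with slopes in one of these intervals can be reached from the centre of the ball by geodesics through a single clique (Proposition~\ref{prop:clique}). Along the way, we also halve the hyperbolicity constant $4$ obtained in \cite{DPRT}.

\begin{proposition}[$2$--hyperbolicity]\label{prop:hyp}
For every geodesic triangle in $\A(S,q)$, some vertex of $\A(S,q)$ lies within distance $2$ of all three sides.
\end{proposition}

We do not claim that the constants in Corollary~\ref{cor:bijection} and Proposition~\ref{prop:hyp} are optimal.

\section{Background}

In this section, we fix our conventions and state the results that we use from the literature.

\subsection{Quasi-isometries and trees}

A map $f$ between metric spaces is a \emph{$(K,C)$--quasi-isometric embedding} if
\[K^{-1}d(x,y)-C\le d(f(x),f(y))\le K\,d(x,y)+C\]
for all $x,y$. It is a \emph{$(K,C)$--quasi-isometry} if its image is also coarsely dense. The \emph{Gromov product} is $(x|y)_o=\frac12(d(o,x)+d(o,y)-d(x,y))$. For vertices of a simplicial tree, Gromov products are integers, and every finite sequence of vertices satisfies
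\begin{equation}\label{eq:chain}
(x_0|x_r)_o\ge\min_{0\le i<r}(x_i|x_{i+1})_o .
\end{equation}

\subsection{Half-translation surfaces}

A \emph{half-translation surface} $(S,q)$ consists of a closed connected Riemann surface, a non-zero meromorphic quadratic differential with at most simple poles, and a finite non-empty set $\ZZ$ of \emph{singularities} that includes all zeros and poles. The set $\ZZ$ may also contain regular marked points. Outside $\ZZ$, there are Euclidean charts with transition maps $w\mapsto\pm w+c$.

A \emph{saddle connection} $\alpha$ is a straight segment that meets $\ZZ$ exactly in its endpoints. We write $\Theta(\alpha)\in\RP$ for its slope. Two saddle connections \emph{cross} if their interiors meet transversely, and are \emph{disjoint} otherwise. Thus equal or parallel saddle connections count as disjoint. There are only finitely many saddle connections below any given length. If a ray of slope $\theta$ leaves a singularity and never hits another, then its closure is either $S$ or a subsurface bounded by saddle connections of slope $\theta$ \cite[\S11]{Strebel}.

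\begin{definition}[Free polygon, triangle]
A \emph{free polygon} is a compact convex polygon $P\subset\R^2$ together with a continuous map $P\to S$ that sends the interior of $P$ into $S\setminus\ZZ$ and has the form $w\mapsto\pm w+c$ there in charts. A point of $P$ is \emph{singular} if it maps to $\ZZ$. A \emph{triangle on $(S,q)$} is a free polygon with three vertices, whose singular points are exactly these vertices.
\end{definition}

A segment in $P$ whose only singular points are its two ends gives a saddle connection. Any saddle connection crossing it must meet the interior of $P$. The preimage of a saddle connection in the interior of $P$ is a finite union of parallel \emph{chords}, each running from boundary to boundary. If the maps of two free polygons agree near an interior point of both, then they agree on the whole intersection. We shall often enlarge a free polygon continuously until a new singular point appears on its boundary.

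The sides of a triangle $\Delta$ are pairwise disjoint, because its interior embeds in $S$. We recall the reason. Otherwise, the map would be invariant under some non-trivial $g(w)=\pm w+c$ on $\Delta\cap g^{-1}\Delta$, and this set would have non-empty interior. If $g$ is a rotation, it fixes an interior point of $\Delta$, contradicting local injectivity. If $g$ is a translation, then one of $\Delta$ and $g^{-1}\Delta$ contains a vertex of the other as a non-vertex point, which gives a fourth singular point.

\begin{definition}[Wide side]
A side $e$ of a triangle is \emph{wide} for a slope $\theta$ if the line of slope $\theta$ through the opposite vertex meets $e$. Equivalently, the width of $e$ transverse to $\theta$ is the sum of the widths of the other two sides.
\end{definition}

The slopes for which $e$ is wide form a closed arc of $\RP$. This arc is bounded by the slopes of the other two sides, and it does not contain $\Theta(e)$.

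\subsection{The saddle connection graph}

The vertices of $\A=\A(S,q)$ are the saddle connections, and distinct vertices are adjacent when they are disjoint. Postcomposing the charts with an element of $\mathrm{GL}(2,\R)$ changes neither the graph nor any of the notions above, so we use this freely to normalise slopes. We need three known results.

\begin{proposition}[Isometric embedding {\cite[Lemma 4.4]{MT}, \cite[Proposition 3.5]{DRT}}]\label{prop:MT}
The graph $\A$ is connected, and it embeds isometrically in the arc graph of $(S,\ZZ)$. \qed
\end{proposition}

\begin{proposition}[Ladder paths {\cite[\S3.2]{DPRT}}]\label{prop:ladder}
Any non-parallel $\alpha,\beta\in\A$ are joined by two paths $\beta=\delta_0^\pm,\dots,\delta_r^\pm=\alpha$, with repetitions allowed, whose slopes move weakly monotonically along the two arcs of $\RP$ from $\Theta(\beta)$ to $\Theta(\alpha)$. For $i<r$, the vertex $\delta_i^\pm$ is disjoint from $\delta_i^\mp$ and $\delta_{i+1}^\mp$. \qed
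\end{proposition}

\begin{lemma}[Nearly parallel neighbours {\cite[\S4.2]{DPRT}}]\label{lem:sides}
For every $\alpha\in\A$, the slopes of the neighbours of $\alpha$ accumulate at $\Theta(\alpha)$ from both sides. \qed
\end{lemma}

\section{Distances and slopes}

In this section, we relate distances in $\A$ to the cyclic order of slopes, and prove Proposition~\ref{prop:hyp} and Theorem~\ref{thm:wide}.

\subsection{Separating slopes}

The linking lemma of \cite[\S3.3]{DPRT} says that two edges with linked slopes are at distance at most $2$. We need to know that this bound holds for a \emph{prescribed} endpoint. The rectangle in the proof is one of those that Minsky and Taylor \cite{MT} use to define rectangle hulls.

\begin{lemma}[Separating slopes]\label{lem:link}
Let $u,v\in\A$ be disjoint, and let $P$ be a path in $\A$. Suppose that the slopes of the two ends of $P$ do not lie in a common component of $\RP\setminus\{\Theta(u),\Theta(v)\}$. Then $d(u,P)\le2$.
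\end{lemma}

\begin{proof}
This is clear if a vertex of $P$ is parallel to $u$ or $v$. Otherwise, $P$ has an edge $\gamma,\gamma'$ whose slopes lie in different components. Normalise so that $\gamma$ is horizontal, $\gamma'$ is vertical, $v$ has positive slope, and $u$ has negative slope.

Grow an axis-parallel free rectangle $R$ whose diagonal is an initial segment of $v$, until it contains a second singular point. Then $R$ contains a saddle connection $\sigma$. Every chord of $R$ with negative slope crosses the diagonal, so $u$ misses the interior of $R$. Every horizontal chord crosses every vertical chord, so one of $\gamma,\gamma'$ also misses the interior of $R$. Hence $\sigma$ is disjoint from $u$ and from one of $\gamma,\gamma'$.
\end{proof}

\begin{corollary}[Passing a slope]\label{cor:pass}
Let $o,\tau\in\A$. If the slopes of the ends of a path $P$ lie in different components of $\RP\setminus\{\Theta(o),\Theta(\tau)\}$, then $d(o,P)\le d(o,\tau)+1$.
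\end{corollary}

\begin{proof}
Take a geodesic $o=\rho_0,\dots,\rho_n=\tau$. We may assume that no vertex of $P$ is parallel to any $\rho_i$. Then $P$ has an edge whose two slopes separate $\Theta(o)$ from $\Theta(\tau)$. They therefore separate $\Theta(\rho_i)$ from $\Theta(\rho_{i+1})$ for some $i\le n-1$. By Lemma~\ref{lem:link}, this edge is within distance $2$ of $\rho_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hyp}]
Let $\alpha,\beta,\omega$ be the corners. If $\alpha$ and $\beta$ are parallel, then $\alpha$ is within distance $1$ of every side. Otherwise, take the ladder paths from $\beta$ to $\alpha$. After exchanging signs if necessary, $\Theta(\omega)$ lies weakly between $\Theta(\delta_i^-)$ and $\Theta(\delta_{i+1}^-)$ for some $i$. Apply Lemma~\ref{lem:link} with $u=\delta_i^+$, taking $v=\delta_i^-$ for the two sides at $\beta$, and $v=\delta_{i+1}^-$ for the third side.
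\end{proof}

\subsection{Wide sides are far}

\begin{proof}[Proof of Theorem~\ref{thm:wide}]
Let $\Delta$ be the triangle, let $z$ be the vertex opposite $e$, and let $I$ be the closed arc of slopes for which $e$ is wide. Take a geodesic $\rho=\rho_0,\dots,\rho_n=e$. Since $\Theta(\rho)\in I$ and $\Theta(e)\notin I$, there is a last index $i<n$ with $\Theta(\rho_i)\in I$. It suffices to prove $d(\rho_i,e_1)\le n-i$, as the roles of $e_1$ and $e_2$ are symmetric.

\smallskip
\emph{Case $n-i\ge3$.} The endpoints of $I$ are $\Theta(e_1)$ and $\Theta(e_2)$, and $\Theta(\rho_{i+1})\notin I$. So Lemma~\ref{lem:link} applies to $u=\rho_i$, $v=\rho_{i+1}$, and the path $e_1,e_2$. It gives $d(\rho_i,e_1)\le3$.

\smallskip
\emph{Case $n-i=1$.} Every chord of $\Delta$ with slope in $I$ ends at an interior point of $e$. As $\rho_i$ does not cross $e$, it misses the interior of $\Delta$. It is therefore disjoint from $e_1$.

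\smallskip
\emph{Case $n-i=2$.} Put $\tau=\rho_{n-1}$. We may assume that $\tau$ crosses $e_1$. Since $\tau$ does not cross $e$, each of its chords in $\Delta$ joins $e_1\setminus\{z\}$ to $e_2\setminus\{z\}$. The chord farthest from $z$ cuts off a triangular region $\Delta'\ni z$ that contains all the others. A line with slope in $I$ through an interior point of $\Delta'$ crosses this farthest chord. Hence $\rho_i$ misses the interior of $\Delta'$.

We now form a unicorn arc in the sense of \cite{HPW}. Follow $\tau$ from an endpoint to its first crossing $x$ with $e_1$, and then follow $e_1$ from $x$ to $z$. The resulting arc $\eta$ is simple. It is also essential. Otherwise, its two straight pieces would lift to distinct geodesics with the same ends in the metric completion of the universal cover of $S\setminus\ZZ$, and this completion is CAT(0).

The first piece of $\eta$ lies on $\tau$, and the second lies on $\partial\Delta'$. So $\rho_i$ crosses neither piece. Pushing the second piece slightly to the side from which $\tau$ arrives makes $\eta$ disjoint from $e_1$ as well. Thus $\rho_i$ and $e_1$ are within distance $2$ in the arc graph. By Proposition~\ref{prop:MT}, the same holds in $\A$.
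\end{proof}

\section{Quasi-isometry via terminal cliques}

In this section, we prove Theorem~\ref{thm:main}. Fix a base vertex $o\in\A$, and write
\[|\alpha|=d(o,\alpha),\qquad B_j=\{\alpha\in\A : |\alpha|\le j\}.\]

\subsection{The tree of intervals}

Balls in the graph of slopes are closed in $\RP$ \cite[\S4.2]{DPRT}. We need a version of this for balls in $\A$. The proof is a limiting argument of the kind attributed to Luo in \cite{MM}.

\begin{lemma}[Limits in a ball]\label{lem:closed}
Suppose that the slopes of $\tau_n\in B_j$ converge to $\theta$. Then $B_j$ contains a saddle connection of slope $\theta$. Moreover, it contains every saddle connection of slope $\theta$ that crosses $\tau_n$ for infinitely many $n$.
\end{lemma}

\begin{proof}
Choose paths $o=\tau_n^0,\dots,\tau_n^j=\tau_n$, allowing repetitions. Pass to a subsequence so that, for each $i$, the slopes of the $\tau_n^i$ converge to some $\theta_i$, and the sets $\tau_n^i$ converge to a compact set $L_i\subset S$ in the Hausdorff topology.

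If $L_i$ contains a non-singular point, then it contains the whole trajectory of slope $\theta_i$ through that point. It also contains a segment of slope $\theta_i$ leaving a singularity. So either $L_i=S$, or $L_i$ contains a saddle connection of slope $\theta_i$. Furthermore, if $\theta_i\ne\theta_{i-1}$, then $L_i\cap L_{i-1}\subset\ZZ$, since otherwise $\tau_n^i$ would cross $\tau_n^{i-1}$ for large $n$.

We claim that $L_i$ contains a saddle connection of slope $\theta_i$, and that all such saddle connections lie in $B_i$. This holds for $i=0$. For the inductive step, take such a saddle connection $\sigma\subset L_{i-1}$. If $L_i=S$, then $\theta_i=\theta_{i-1}$ and $\sigma\subset L_i$. So the first assertion holds in all cases. Any saddle connection of slope $\theta_i$ in $L_i$ is either parallel to $\sigma$ or meets it only in $\ZZ$, so it lies in $B_i$. This proves the claim, and the first statement of the lemma follows.

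For the second statement, start with a subsequence in which every $\tau_n$ crosses a given $\alpha$ of slope $\theta$. Take a thin free rectangle with midline $\alpha$. The chords of $\tau_n$ through the crossing points converge to $\alpha$. Hence $\alpha\subset L_j$, and $\alpha\in B_j$ by the claim.
\end{proof}

Thus $\Theta(B_j)$ is closed and countable. Let $\I(j)$ be the set of components of $\RP\setminus\Theta(B_j)$; these are open intervals. Let $T$ be the rooted tree with vertex set $\bigsqcup_{j\ge0}\I(j)$, in which the parent of $J\in\I(j+1)$ is the member of $\I(j)$ containing it. The root is $\RP\setminus\{\Theta(o)\}$.

\begin{lemma}[Infinite branching]\label{lem:tree}
Each $J\in\I(j)$ contains the slopes of infinitely many $\alpha$ with $|\alpha|=j+1$. The tree $T$ is isomorphic to $T_\infty$.
\end{lemma}

\begin{proof}
An endpoint of $J$ is the slope of a member of $B_j$. By Lemma~\ref{lem:sides}, the set $J\cap\Theta(B_{j+1})$ is infinite. As this set is countable and closed in $J$, it cuts $J$ into countably infinitely many children.
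\end{proof}

\subsection{Terminal saddle connections}

Fix $J\in\I(j)$. If all sides of a triangle lie in $B_j$, then none of them has slope in $J$. So the same side is wide for every slope in $J$, and we call it the \emph{$J$--wide} side.

\begin{definition}[Terminal saddle connection]
A saddle connection $\sigma\in B_j$ is \emph{terminal} for $J$ if it is not the $J$--wide side of any triangle with all sides in $B_j$. We write $K(J)$ for the set of these.
\end{definition}

Any $\sigma\in B_j$ whose slope is an endpoint of $J$ is terminal, since a closed arc containing $J$ must contain $\Theta(\sigma)$. The goal of this subsection is the following proposition.

\begin{proposition}[Terminal cliques]\label{prop:clique}
The members of $K(J)$ are pairwise disjoint. Every $\alpha\in\A$ with slope in $J$ satisfies $d(\alpha,K(J))=|\alpha|-j$.
\end{proposition}

Choose a slope in $J$ that is not the slope of a saddle connection. Normalise so that this slope is vertical and $o$ is horizontal. Theorem~\ref{thm:wide}, applied with $\rho=o$, now says:
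\begin{equation}\label{eq:tall}
\text{if a tallest side of a triangle lies in $B_j$, then all three sides do.}
\end{equation}
The \emph{box} of a segment in the plane is the smallest closed axis-parallel rectangle containing it. A horizontal segment is its own box.

\begin{lemma}[Terminal boxes are free]\label{lem:box}
If $\sigma\in K(J)$ is not horizontal, then its box is a free polygon whose only singular points are the ends of $\sigma$.
\end{lemma}

\begin{proof}
Sweep out either half of the box by segments parallel to $\sigma$, starting at $\sigma$. Suppose that we meet a new singular point, possibly on the boundary of the box. A first such point spans a triangle with $\sigma$. In this triangle, $\sigma$ is wide for both the horizontal and the vertical slope. By \eqref{eq:tall}, all its sides lie in $B_j$, so $\sigma$ is not terminal.
\end{proof}

Saddle connections with free boxes are the edges in Gu\'eritaud's construction of veering triangulations \cite{Gueritaud}. The next observation is familiar from that setting; see \cite[\S2.1]{MT}.

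\begin{lemma}[Crossing boxes]\label{lem:cross}
Let $\sigma,\sigma'$ be non-vertical segments in the plane that cross, with $\sigma'$ at least as steep as $\sigma$. Suppose that neither has an endpoint in the box of the other. Then the $x$--coordinates of the ends of $\sigma'$ lie strictly between those of the ends of $\sigma$. One end of $\sigma'$ lies strictly above the box of $\sigma$, and the other lies strictly below it.
\end{lemma}

\begin{proof}
Put the crossing at the origin. After a reflection, the slopes satisfy $|s|\le s'$ and $s'>0$. Let $[-a_-,a_+]$ and $[-b_-,b_+]$ be the $x$--ranges of $\sigma$ and $\sigma'$.

Suppose that $a_+\le b_+$. Then the right end of $\sigma$ must lie below the box of $\sigma'$, that is, $sa_+<-s'b_-$. This gives $b_-<a_+$. It also shows that the height of the left end of $\sigma'$ lies in the $y$--range of $\sigma$, which forces $a_-<b_-$. The same argument, rotated by $\pi$, now gives $b_+<a_-$. Hence $b_+<a_-<b_-<a_+\le b_+$, which is absurd.

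So $b_+<a_+$, and by symmetry $b_-<a_-$. The last assertion follows because the ends of $\sigma'$ lie outside the box of $\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:clique}]
Suppose that $\sigma,\sigma'\in K(J)$ cross, with $\sigma'$ at least as steep as $\sigma$. Draw $\sigma$ in the plane, with left end $l$, right end $r$, and box $R$. Say that $\tau\in B_j$ \emph{pierces} $R$ if it has a free box and, when developed from some crossing with $\sigma$, is placed as $\sigma'$ is in the conclusion of Lemma~\ref{lem:cross}. By Lemmas~\ref{lem:box} and~\ref{lem:cross}, $\sigma'$ pierces $R$.

Piercing saddle connections have bounded width, so there is one of least height. Call it $\tau$, and let $t$ and $b$ be its top and bottom ends. Widen the box of $\tau$ to the right until a singular point $z$ appears in the interior of its right side. This takes positive time, as there are no vertical saddle connections. It happens at the latest when the side reaches $r$.

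If it happens earlier, then $z\notin R$ by Lemma~\ref{lem:box}, so $z$ lies strictly above or strictly below $R$. The triangle $tbz$ has $\tau$ as its tallest side, so $tz$ and $bz$ lie in $B_j$ by \eqref{eq:tall}. Both have free boxes and smaller height than $\tau$, and one of them pierces $R$. This contradicts the choice of $\tau$.

Hence the box of $\tau$ can be widened as far as $r$, and similarly as far as $l$. We obtain a free rectangle with $t,r,b,l$ in the interiors of its four sides. Applying \eqref{eq:tall} to the triangles $tbr$ and $tbl$ shows that $tr$ and $tl$ lie in $B_j$. But then the triangle $lrt$ has all its sides in $B_j$, and $\sigma$ is its $J$--wide side. This contradiction proves the first statement.

Now let $\Theta(\alpha)\in J$. Then $\alpha\notin B_j$, so $d(\alpha,B_j)=|\alpha|-j$. Among the members of $B_j$ at this distance from $\alpha$, choose $\sigma$ of least width transverse to $\alpha$. The minimum exists because the slopes in $\Theta(B_j)$ are bounded away from $\Theta(\alpha)$, so that a bound on width gives a bound on length.

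Suppose that $\sigma$ is the $J$--wide side of a triangle with all sides in $B_j$. The other two sides have positive widths that add up to the width of $\sigma$. By Theorem~\ref{thm:wide}, applied with $\rho=\alpha$, they are no farther from $\alpha$ than $\sigma$ is. This contradicts the choice of $\sigma$, so $\sigma\in K(J)$.
\end{proof}

\subsection{The map to the tree}

We would like to send a vertex $\alpha$ with $|\alpha|=j+1$ to the member of $\I(j)$ containing its slope. There is no such interval if $\alpha$ is parallel to a member of $B_j$, and the next lemma supplies a substitute.

\begin{lemma}[Choosing an interval]\label{lem:choose}
If $|\alpha|=j+1$, then there is an interval $J\in\I(j)$ such that $d(\alpha,K(J))=1$ and every proper ancestor of $J$ contains $\Theta(\alpha)$. If $\Theta(\alpha)\notin\Theta(B_j)$, we may take the interval containing $\Theta(\alpha)$.
\end{lemma}

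\begin{proof}
The last sentence follows from Proposition~\ref{prop:clique}, and for $j=0$ the root will do. So assume that $j\ge1$ and $\Theta(\alpha)\in\Theta(B_j)$. Since parallel saddle connections are disjoint, $\Theta(\alpha)$ lies in some $J'\in\I(j-1)$.

Choose slopes $\phi_n\in J'\setminus\Theta(B_j)$ converging to $\Theta(\alpha)$, and let $J_n$ be the child of $J'$ containing $\phi_n$. An endpoint of $J_n$ lies weakly between $\phi_n$ and $\Theta(\alpha)$. This endpoint is the slope of some $\tau_n\in B_j$, and then $\tau_n\in K(J_n)$. As $\alpha\notin B_j$, Lemma~\ref{lem:closed} shows that $\tau_n$ is disjoint from $\alpha$ for large $n$. Take $J=J_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F(o)$ be the root of $T$. For $\alpha\ne o$, let $F(\alpha)$ be an interval given by Lemma~\ref{lem:choose}, chosen to contain $\Theta(\alpha)$ whenever possible. By Lemma~\ref{lem:tree}, we have $T\cong T_\infty$, and every fibre of $F$ is infinite.

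Since $d(F(o),F(\beta))=|\beta|-1$ for $\beta\ne o$, it remains to consider $\alpha,\beta\ne o$. Let $J\in\I(j)$ be the last common ancestor of $F(\alpha)$ and $F(\beta)$, which may equal one of them. Then
\[ d(F(\alpha),F(\beta))=|\alpha|+|\beta|-2j-2 .\]

We have $d(\alpha,K(J))=|\alpha|-j$. This holds by Lemma~\ref{lem:choose} if $J=F(\alpha)$, and by Proposition~\ref{prop:clique} otherwise. The same is true for $\beta$. Since $K(J)$ is a clique,
\[ d(\alpha,\beta)\le(|\alpha|-j)+1+(|\beta|-j)=d(F(\alpha),F(\beta))+3 .\]

For the other bound, we claim that a geodesic from $\alpha$ to $\beta$ meets $B_{j+2}$. This is clear if $\alpha$ or $\beta$ lies in $B_{j+2}$. If not, then $F(\alpha)$ and $F(\beta)$ have distinct proper ancestors in $\I(j+1)$, and these contain $\Theta(\alpha)$ and $\Theta(\beta)$. The two slopes are thus separated by $\Theta(o)$ and $\Theta(\tau)$ for some $\tau\in B_{j+1}$, and Corollary~\ref{cor:pass} proves the claim. Therefore
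\[ d(\alpha,\beta)\ge(|\alpha|-j-2)+(|\beta|-j-2)=d(F(\alpha),F(\beta))-2 .\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bijection}]
For each vertex $J$ of $T$, choose a bijection from $F^{-1}(J)\setminus\{o\}$ to the set of children of $J$. Both sets are countably infinite. Sending $o$ to the root completes these maps to a bijection $G\colon\A\to T$, which preserves distances from $o$.

For $\alpha,\beta\ne o$, the difference $d(G(\alpha),G(\beta))-d(F(\alpha),F(\beta))$ is $0$ or $2$. Hence
\[d(\alpha,\beta)-3\le d(G(\alpha),G(\beta))\le d(\alpha,\beta)+4.\]
Distinct vertices are at distance at least $1$, so $G$ and $G^{-1}$ are $5$--Lipschitz.
\end{proof}

\section{Optimality}

In this section, we prove Theorem~\ref{thm:sharp}. All flat tori are affinely equivalent, and it is convenient to use
\[\TT=\R^2/\Lambda,\qquad \Lambda=\{(20a,20b) : a,b\in\mathbb Z,\ a+b\text{ even}\}.\]
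Fix $n\ge12$. A \emph{configuration} is a tuple $\ZZ\in\TT^n$ of distinct points, which we take as the singularities. We write $\A(\ZZ)$ for the resulting saddle connection graph.

The obstruction will come from pairs of vertices whose Gromov product at a vertex $\rho$ is small, although they can be joined by a path that stays away from $\rho$.

\begin{proposition}[Model torus]\label{prop:model}
There exist a configuration $\ZZ$ with rational coordinates, a vertex $\rho\in\A(\ZZ)$, a compact set $H\subset\RP$, and non-empty open intervals $I_\alpha,I_\beta\subset H$ and $I_\rho\subset\RP\setminus H$ with the following properties.
\begin{enumerate}
\item If $\Theta(o)\in I_\rho$ and $\Theta(y)\in H$, then $d(o,y)=d(o,\rho)+d(\rho,y)$.
\item If $\Theta(x)\in I_\alpha$ and $\Theta(y)\in I_\beta$, then $(x|y)_\rho\le\frac12$.
\item Any $x,y$ as in (ii) are joined by a path whose vertices all have slope in $H$ and distance at least $3$ from $\rho$.
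\end{enumerate}
\end{proposition}

We construct this torus in the next three subsections, and deduce Theorem~\ref{thm:sharp} in the last one.

\subsection{Moving the marked points}

Any finite set of saddle connections persists under a small change of $\ZZ$, and we keep the same names for its members. By Proposition~\ref{prop:MT}, the distances between them do not change.

For the next two lemmas, fix a configuration $\ZZ$ and an irrational slope $\theta$. Let $\Sigma$ be the set of saddle connections of slope $\theta$ for $\ZZ$. Assume that $\Sigma$ is non-empty and that no two of its members share an endpoint.

\begin{lemma}[Forced crossings]\label{lem:forced}
Every neighbourhood $N$ of $\theta$ contains a neighbourhood $N'$ of $\theta$ such that the following holds for all $\ZZ'$ near $\ZZ$. Every vertex of $\A(\ZZ')\setminus\Sigma$ with slope in $N'$ crosses every vertex with slope outside $N$.
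\end{lemma}

\begin{proof}
Otherwise, there are configurations $\ZZ_k\to\ZZ$ and disjoint $\tau_k,\tau_k'\in\A(\ZZ_k)$ with $\tau_k\notin\Sigma$, $\Theta(\tau_k)\to\theta$, and $\Theta(\tau_k')\notin N$. Their lengths are bounded away from $0$.

If a subsequence of the $\tau_k$ has bounded length, then a further subsequence converges to a segment of slope $\theta$ between marked points. By our assumption, this segment is a single member of $\Sigma$. So $\tau_k\in\Sigma$ for large $k$ in this subsequence, which is false.

Hence the lengths of the $\tau_k$ tend to infinity. After passing to a subsequence, the $\tau_k'$ contain segments converging to a non-degenerate segment $s$ whose slope is not $\theta$. The linear flow of slope $\theta$ on $\TT$ is minimal, so every sufficiently long segment of slope $\theta$ crosses $s$. It follows that $\tau_k$ crosses $\tau_k'$ for large $k$, a contradiction.
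\end{proof}

\begin{lemma}[Forced vertices]\label{lem:gate}
Let $H\subset\RP\setminus\{\theta\}$ be compact. There is an open interval $I\ni\theta$, disjoint from $H$, such that the following holds for all $\ZZ'$ near $\ZZ$. Every geodesic in $\A(\ZZ')$ from a vertex with slope in $I$ to a vertex with slope in $H$ contains a member of $\Sigma$.
\end{lemma}

\begin{proof}
Fix $\sigma\in\Sigma$. Call an open interval around $\Theta(\sigma)$ a \emph{window} if its endpoints are slopes of neighbours of $\sigma$. By Lemma~\ref{lem:sides}, there are arbitrarily small windows. By Lemma~\ref{lem:link}, an edge with one slope inside a window and one slope outside it has an endpoint within distance $2$ of $\sigma$.

Choose a window $W$ whose closure misses $H$, and a neighbourhood $N_0$ of $\theta$ with closure in $W$. Use Lemma~\ref{lem:forced} to define $N_{i+1}=N_i'$ for $0\le i\le5$. Then choose a window $W'$ with closure in the interior of $N_6$, and an open interval $I\ni\theta$ with closure in $W'$. When $\ZZ$ moves slightly, the two windows move slightly, and all these inclusions persist.

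Let $x_0,\dots,x_r$ be a geodesic as in the statement. Let $a$ be the last index with $\Theta(x_a)\in W'$, and let $b>a$ be the first later index with $\Theta(x_b)\notin W$. Both $x_a$ and $x_b$ are within distance $3$ of $\sigma$, so $b-a\le6$. If the geodesic avoided $\Sigma$, then Lemma~\ref{lem:forced} would give $\Theta(x_{a+i})\in N_{6-i}$ for $0\le i\le b-a$. This would put $\Theta(x_b)$ in $N_0\subset W$, a contradiction.
\end{proof}

\subsection{Six segments}

\begin{lemma}[Six segments]\label{lem:six}
There exist a configuration $\ZZ_0$ and distinct irrational slopes $\theta_0,\theta_1,\theta_2$ whose sets of saddle connections are exactly $\{\sigma_1,\sigma_2\}$, $\{\alpha,\gamma\}$, and $\{\beta,\delta\}$, respectively. These six saddle connections have twelve distinct endpoints, and
\begin{enumerate}
\item each of $\{\alpha,\sigma_1\}$, $\{\beta,\sigma_2\}$, and $\{\gamma,\delta\}$ is a disjoint pair,
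\item each of $\gamma,\delta$ crosses each of $\sigma_1,\sigma_2$,
\item $d(\alpha,\beta)\ge3$.
\end{enumerate}
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.25]
\fill[gray!25] (-4,-4) rectangle (4,4);
\fill[gray!25] (16,-4) rectangle (24,4);
\foreach \y in {-4,4} \draw[gray,dashed] (-7,\y)--(28,\y);
\foreach \x in {-4,4,16,24} \draw[gray,dashed] (\x,-8)--(\x,11);
\draw[thick] (1,-3)--(7,3) (17,1)--(23,7) (5,2)--(25,2) (2,-8)--(2,5) (22,5)--(22,11);
\foreach \x/\y in {1/-3,7/3,17/1,23/7,5/2,25/2,2/5,22/5} \fill (\x,\y) circle (0.25);
\node at (5.7,-0.3) {$\sigma_1$};
\node at (19.3,5.3) {$\sigma_2$};
\node at (12,0.9) {$\gamma$};
\node at (1,-6.5) {$\delta$};
\node at (21,9.5) {$\delta$};
\end{tikzpicture}
\caption{Lifts of $\sigma_1,\sigma_2,\gamma$, and parts of two lifts of $\delta$. The shaded squares form the complement of the annuli $U$ and $V$, through which $\alpha$ and $\beta$ spiral.}\label{fig:six}
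\end{figure}

\begin{proof}
Let $U,V\subset\TT$ be the images of the strips $\{4<y<16\}$ and $\{4<x<16\}$. These open annuli are exchanged by the involution $\iota(x,y)=(y+20,x)$ of $\TT$. The complement of $U\cup V$ consists of two closed squares of side $8$, centred at $(0,0)$ and $(20,0)$. For $k\ge1$, consider the segments
\[ \sigma_1=[(1,-3),(7,3)],\qquad \gamma=[(5,2),(25,2)],\qquad \alpha_k=[(10,4),(10+40k,16)],\]
and put $\sigma_2=\iota(\sigma_1)$, $\delta=\iota(\gamma)$, and $\beta_k=\iota(\alpha_k)$; see Figure~\ref{fig:six}. Their twelve endpoints in $\TT$ are distinct and do not depend on $k$. Add $n-12$ points of $U\cap V$ to obtain a configuration $\ZZ_\infty$.

The segment $\alpha_k$ lies in $\overline U$, which $\sigma_1$ avoids. Likewise, $\beta_k$ avoids $\sigma_2$. The lifts of $\delta$ meet the line $y=2$ only where $x\equiv2\pmod{40}$, so $\delta$ avoids $\gamma$. The segment $\gamma$ crosses $\sigma_1$ at $(6,2)$ and $\sigma_2$ at $(18,2)$. By symmetry, $\delta$ crosses both as well. We also record two facts about $\ZZ_\infty$.
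\begin{enumerate}[label=(\alph*)]
\item Each of the two squares contains just one marked point, namely $(1,-3)$ or $(17,1)$.
\item The annulus $\TT\setminus U=(\R/40\mathbb Z)\times[-4,4]$ contains seven marked points, with the distinct $x$--coordinates $1,5,7,10,17,25,30$. So no vertical segment in $\TT\setminus U$ joins two marked points. By symmetry, no horizontal segment in $\TT\setminus V$ does.
\end{enumerate}

For each large $k$, we now move the marked points by amounts that tend to $0$ as $k\to\infty$. First tilt the segments so that the pairs $\{\sigma_1,\sigma_2\}$, $\{\alpha_k,\gamma\}$, and $\{\beta_k,\delta\}$ become parallel, with three irrational slopes. This is possible because the slope of $\alpha_k$ tends to $0$. Keeping these slopes fixed, perturb the positions and lengths of the segments, and the additional points, generically. Any unwanted segment between marked points with one of the three slopes would impose one of countably many non-trivial affine conditions. So the six segments are now saddle connections, and they are the only ones with their slopes. For large $k$, properties (i) and (ii) persist.

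Suppose that (iii) fails for infinitely many $k$, and let $\tau_k$ be a saddle connection disjoint from $\alpha_k$ and $\beta_k$. Along a subsequence, suitable lifts of $\tau_k$ converge either to a ray, or to a non-degenerate segment between lifts of points of $\ZZ_\infty$. Let $\tau$ be the projection of this limit to $\TT$.

The $\alpha_k$ spiral through $U$ with vertical spacing tending to $0$. So $\tau$ avoids $U$ unless it is horizontal. Similarly, $\tau$ avoids $V$ unless it is vertical. In particular, $\tau$ is not a ray. If it is horizontal or vertical, this contradicts (b). Otherwise it lies in one of the squares, contradicting (a). Hence any large $k$ gives the required configuration.
\end{proof}

\subsection{Construction of the model torus}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
We start from $\ZZ_0$, choose $H$ and $\rho$, and then move the marked points twice.

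\smallskip
\emph{Step 1: the set $H$.} Apply Lemma~\ref{lem:forced} at $\theta_1$ and $\theta_2$, and use Lemma~\ref{lem:six}(ii). We obtain disjoint closed intervals $H_1,H_2$, which contain $\theta_1,\theta_2$ in their interiors and avoid $\theta_0$, with the following property. For all configurations near $\ZZ_0$, every vertex other than $\alpha,\beta$ with slope in $H=H_1\cup H_2$ crosses both $\sigma_1$ and $\sigma_2$. Let $I_0\ni\theta_0$ be the interval given by Lemma~\ref{lem:gate} for $\Sigma=\{\sigma_1,\sigma_2\}$ and this $H$.

\smallskip
\emph{Step 2: the vertex $\rho$.} Let $p$ be an endpoint of $\alpha$. Take linear coordinates $(u,v)$ centred at a lift of $p$, such that the $u$--axis has slope $\theta_0$. For large $L$, consider the lifts of points of $\ZZ_0\setminus\{p\}$ with $0<u\le L$ and $v>0$. Let $(u_L,v_L)$ be one with least $v$. Since $\theta_0$ is irrational, $v_L\to0$ as $L\to\infty$, and hence $u_L\to\infty$.

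The open rectangle $(0,u_L)\times(0,v_L)$ contains no endpoint of a lift of $\sigma_1$ or $\sigma_2$. Once it is longer than these segments, it therefore misses their lifts entirely. Let $\rho$ be the part of its diagonal from the last lift of $p$ to $(u_L,v_L)$. For large $L$, this is a saddle connection with distinct endpoints, which is adjacent to $\sigma_1$ and $\sigma_2$ and has slope in $I_0$.

Every geodesic from $\rho$ to a vertex with slope in $H$ passes through $\sigma_1$ or $\sigma_2$. Together with Lemma~\ref{lem:six}, this gives an open neighbourhood $\mathcal N$ of $\ZZ_0$ on which
\begin{gather}
d(\rho,\alpha)\le2,\qquad d(\rho,\beta)\le2,\qquad d(\alpha,\beta)\ge3,\label{eq:near}\\
d(\rho,x)\ge3\quad\text{whenever }\Theta(x)\in H\text{ and }x\ne\alpha,\beta.\label{eq:far}
\end{gather}
We may also assume that, throughout $\mathcal N$, the slopes of $\alpha,\gamma$ lie in $H_1$, those of $\beta,\delta$ lie in $H_2$, and that of $\rho$ lies outside $H$.

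\smallskip
\emph{Step 3: a generic configuration.} Choose $\ZZ_1\in\mathcal N$ whose points have lifts $z_1,\dots,z_n$ with algebraically independent coordinates. A saddle connection with distinct endpoints has vector $z_j-z_i+\lambda$, where $i\ne j$ and $\lambda\in\Lambda$. Its determinant with a non-zero vector $z_l-z_k+\lambda'$ is a polynomial in the coordinates, with integer coefficients. This polynomial vanishes identically only if the two vectors agree up to sign. Hence each of $\rho,\alpha,\beta$ has irrational slope and is the only saddle connection with that slope.

Apply Lemma~\ref{lem:gate} at $\ZZ_1$ three times: to $\Sigma=\{\rho\}$ and $H$, to $\Sigma=\{\alpha\}$ and $H_2$, and to $\Sigma=\{\beta\}$ and $H_1$. Call the resulting intervals $I_\rho$, $I_\alpha'$, and $I_\beta'$.

\smallskip
\emph{Step 4: a rational configuration.} Choose a rational $\ZZ\in\mathcal N$ so close to $\ZZ_1$ that these three conclusions hold, and that we still have
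\[\Theta(\alpha)\in I_\alpha',\quad \Theta(\beta)\in I_\beta',\quad \Theta(\alpha)\ne\Theta(\gamma),\quad \Theta(\beta)\ne\Theta(\delta).\]
Let $I_\alpha\subset I_\alpha'$ be an open interval lying strictly between $\Theta(\alpha)$ and $\Theta(\gamma)$ in $H_1$. Choose $I_\beta\subset I_\beta'$ in the same way, between $\Theta(\beta)$ and $\Theta(\delta)$ in $H_2$.

Property (i) holds by the choice of $I_\rho$. For $x,y$ as in (ii), the choices of $I_\alpha'$ and $I_\beta'$ give
\[ d(x,y)=d(x,\alpha)+d(\alpha,y)=d(x,\alpha)+d(\alpha,\beta)+d(\beta,y).\]
By \eqref{eq:near} and the triangle inequality, $(x|y)_\rho\le\frac12(2+2-3)=\frac12$.

For (iii), join $x$ to $\gamma$ by the ladder path with slopes in $H_1$. Then take the edge from $\gamma$ to $\delta$, and join $\delta$ to $y$ by the ladder path with slopes in $H_2$. By monotonicity, this path avoids the slopes of $\alpha$ and $\beta$, so \eqref{eq:far} applies to all its vertices.
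\end{proof}

\subsection{No tree within distance two}

Call a function $d'\colon\A\times\A\to\mathbb Z$ \emph{tree-like} if its restriction to each finite set of vertices is pulled back from the metric on the vertices of a simplicial tree. Its Gromov products $(x|y)'_o$ are then integers and satisfy \eqref{eq:chain}.

\begin{lemma}[Obstruction]\label{lem:obstruction}
For the configuration $\ZZ$ of Proposition~\ref{prop:model}, no tree-like function $d'$ on $\A(\ZZ)$ satisfies $|d'-d|\le2$.
\end{lemma}

\begin{proof}
Suppose that $d'$ does. Fix a vertex $o$, and put $\varepsilon(x)=d'(o,x)-d(o,x)\in\{-2,\dots,2\}$. For a non-empty open interval $W\subset\RP$, let $\mu(W)$ be the least value of $\varepsilon$ on the vertices with slope in $W$. Choose $W$ so that $\mu=\mu(W)$ is as large as possible. Then $\varepsilon\ge\mu$ on all vertices with slope in $W$, and every open subinterval of $W$ contains the slope of a vertex with $\varepsilon=\mu$.

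We next move $o$ and $W$ into position. Since $\ZZ$ is rational, a finite-index subgroup of $\mathrm{SL}(\Lambda)$ fixes every marked point, and so acts on $\A(\ZZ)$ by isometries. Choose distinct rational slopes $a\in I_\rho$ and $b\in W\setminus\{\Theta(o)\}$. Let $P$ and $Q$ be parabolic elements of this subgroup fixing $a$ and $b$, respectively. For large $k$, the element $g=Q^kP^k$ satisfies $g(H)\subset W$ and $g^{-1}\Theta(o)\in I_\rho$. After pulling back $d'$, $o$, and $W$ by $g$, we may assume that $H\subset W$ and $\Theta(o)\in I_\rho$.

Put $D=d(o,\rho)$. For vertices $u,v$ with slopes in $H$, Proposition~\ref{prop:model}(i) gives $(u|v)_o=D+(u|v)_\rho$. Therefore
\begin{equation}\label{eq:products}
\Bigl|\,(u|v)'_o-D-(u|v)_\rho-\tfrac12\bigl(\varepsilon(u)+\varepsilon(v)\bigr)\Bigr|\le1 .
\end{equation}

Choose $x,y$ with slopes in $I_\alpha,I_\beta$ and $\varepsilon(x)=\varepsilon(y)=\mu$, and join them by a path as in Proposition~\ref{prop:model}(iii). Consecutive vertices $u,v$ of this path satisfy $(u|v)_\rho\ge\frac52$, so $(u|v)'_o\ge D+\mu+\frac32$ by \eqref{eq:products}. As $(u|v)'_o$ is an integer, it is at least $D+\mu+2$. Now \eqref{eq:chain} gives $(x|y)'_o\ge D+\mu+2$. On the other hand, Proposition~\ref{prop:model}(ii) and \eqref{eq:products} give $(x|y)'_o\le D+\mu+\frac32$, a contradiction.
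\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Distances are integers, so it suffices to treat $C=2$. Let $\mathcal U$ be the set of configurations for which some finite set of saddle connections has no $(1,2)$--quasi-isometric embedding into the vertex set of a tree.

The model torus belongs to $\mathcal U$. Otherwise, we could embed each member of an increasing exhaustion of its graph by finite sets. The pulled-back distances take at most five values on each pair of vertices. A diagonal subsequence would thus stabilise to a tree-like function within $2$ of $d$, contradicting Lemma~\ref{lem:obstruction}.

The set $\mathcal U$ is open, since distances between finitely many saddle connections are locally constant. It is also invariant under the diagonal action of $\mathrm{SL}(\Lambda)$ on $\TT^n$. This action is ergodic, because any hyperbolic element acts as a hyperbolic toral automorphism. Hence $\mathcal U$ has full measure, and in particular it is dense.
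\end{proof}

\begin{thebibliography}{DPRT21}

\bibitem[BS24]{BS} E.~Berger and P.~Seymour, \emph{Bounded-diameter tree-decompositions}, Combinatorica \textbf{44} (2024); arXiv:2306.13282.

\bibitem[BCD99]{BCD} A.~Brandst\"adt, V.~Chepoi, and F.~Dragan, \emph{Distance approximating trees for chordal and dually chordal graphs}, J. Algorithms \textbf{30} (1999).

\bibitem[DPRT21]{DPRT} V.~Disarlo, H.~Pan, A.~Randecker, and R.~Tang, \emph{Large-scale geometry of the saddle connection graph}, Trans. Amer. Math. Soc. \textbf{374} (2021), 8101--8129; arXiv:2011.12975.

\bibitem[DRT22]{DRT} V.~Disarlo, A.~Randecker, and R.~Tang, \emph{Rigidity of the saddle connection complex}, J. Topol. \textbf{15} (2022); arXiv:1810.00961.

\bibitem[Gu\'e16]{Gueritaud} F.~Gu\'eritaud, \emph{Veering triangulations and Cannon--Thurston maps}, J. Topol. \textbf{9} (2016).

\bibitem[HPW15]{HPW} S.~Hensel, P.~Przytycki, and R.~Webb, \emph{$1$-slim triangles and uniform hyperbolicity for arc graphs and curve graphs}, J. Eur. Math. Soc. \textbf{17} (2015).

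\bibitem[Ker23]{Kerr} A.~Kerr, \emph{Tree approximation in quasi-trees}, Groups Geom. Dyn. \textbf{17} (2023); arXiv:2012.10741.

\bibitem[MM99]{MM} H.~Masur and Y.~Minsky, \emph{Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. \textbf{138} (1999).

\bibitem[MT17]{MT} Y.~Minsky and S.~Taylor, \emph{Fibered faces, veering triangulations, and the arc complex}, Geom. Funct. Anal. \textbf{27} (2017); arXiv:1605.08943.

\bibitem[Pan22]{Pan} H.~Pan, \emph{Affine equivalence and saddle connection graphs of half-translation surfaces}, Int. Math. Res. Not. (2022); arXiv:1809.06248.

\bibitem[Str84]{Strebel} K.~Strebel, \emph{Quadratic differentials}, Springer, 1984.

\end{thebibliography}

\end{document}
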